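\documentclass[11pt]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPo}{\mathbb{C}P^1}
\newcommand{\barCP}{\overline{\mathbb{C}P^2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Star surgeries which are independent of rational blow-down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n\geq 3$ we give a star surgery whose filling has $b_2=n^2-3n+3$, and which cannot be reproduced by any sequence of smooth exchanges, in either direction, of definite plumbings of spheres with $4$-manifolds of second Betti number less than $n^2-3n+3$. In particular it is not a composite of rational blow-downs, rational blow-ups, blow-ups and blow-downs. The obstruction persists in closed manifolds: star surgery on a simply connected symplectic $4$-manifold can produce a manifold which these operations cannot reach from any simply connected $4$-manifold. Our first example has nine arms, and we show that nine is the minimum.
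\end{abstract}

\maketitle

\section{Introduction}

A rational blow-down replaces a plumbing of spheres in a $4$-manifold by a rational homology ball. Fintushel and Stern \cite{FS} introduced it for a family of linear plumbings. More plumbings were added by Park \cite{P}, by Stipsicz, Szab\'o and Wahl \cite{SSW}, and recently by Beke, Plamenevskaya and Starkston \cite{BPS}. The star surgery of Karakurt and Starkston \cite{KS} replaces a star-shaped plumbing by another convex filling of its contact boundary, which may have $b_2>0$. As in \cite{St2}, we take the star-shaped plumbing to be \emph{dually positive}: it has $k$ arms, central weight $e_0\leq -k-1$, and all other weights at most $-2$.

Ozbagci asked whether every star surgery is a sequence of rational blow-downs, as happens for linear plumbings \cite{BO}. Starkston \cite{St2} gave infinitely many counterexamples. Choi and Park \cite{CP} extended her theorem. They showed that a minimal filling obtained by symplectic rational blow-downs along star-shaped graphs has at most one multi-intersection point in its line arrangement, and that the converse holds when $e_0\leq -k-2$.

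These results concern symplectic rational blow-downs, performed in one direction and inside the given plumbing. They leave open whether one can recover a star surgery by also using smooth embeddings, blow-ups, rational blow-ups, or other parts of an ambient closed manifold. We show that in general one cannot, even with a much larger set of operations.

Our $4$-manifolds are smooth, compact, connected and oriented. A \emph{definite plumbing} is a plumbing of disk bundles over spheres, along a tree, with negative or positive definite intersection form. A \emph{move} removes a smoothly embedded definite plumbing $Q$ from the interior of a $4$-manifold and glues in an arbitrary $4$-manifold $B$ with $\partial B=\partial Q$, or it is the inverse of such an operation. The \emph{rank} of the move is $b_2(B)$. The moves of rank zero include blow-ups of either orientation, all the rational blow-downs mentioned above, and the inverses of these.

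Let $P_n$ be the star-shaped plumbing with central weight $-3n-1$ and with $3n$ arms, each a chain of $n-1$ spheres of square $-2$. Put
$$\beta_n=n^2-3n+3.$$

\begin{theorem}\label{thm:main}
For every $n\geq 3$ there is a star surgery replacing $P_n$ by a Stein filling $L_n$ with $b_2(L_n)=\beta_n$, such that no sequence of moves of rank less than $\beta_n$ turns $P_n$ into a manifold homotopy equivalent to $L_n$.
\end{theorem}

The bound is optimal, since the star surgery is itself a move of rank $\beta_n$. Because $\beta_n\to\infty$, no finite list of star surgeries generates the rest, even together with all rational blow-downs.

Starkston \cite{St2} raised the possibility that star surgery constructs manifolds which rational blow-down techniques cannot. This does happen.

\begin{theorem}\label{thm:closed}
For every $n\geq 3$ there is a closed simply connected symplectic $4$-manifold $X_n\supset P_n$ whose star surgery $X_n'=(X_n\setminus P_n)\cup L_n$ has the following property. No sequence of moves of rank less than $\beta_n$, starting from any simply connected $4$-manifold, ends at a manifold homotopy equivalent to $X_n'$.
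\end{theorem}

The plumbing $P_3$ has nine arms, and fewer will not do.

\begin{theorem}\label{thm:arms}
Let $P$ be a dually positive plumbing with $k$ arms. If $k\leq 8$, or if $k=9$ and $P\neq P_3$, then every star surgery on $P$ is a sequence of blow-ups of either orientation, smooth Fintushel--Stern rational blow-downs, and their inverses. For any $k\geq 9$, every star surgery on $P$ is a sequence of moves of rank at most $k(k-7)/6$.
\end{theorem}

Thus star surgeries with a bounded number of arms do not generate all star surgeries either. The proof also shows that the examples of \cite{St2} are sequences of moves of rank zero, so theorem \ref{thm:main} needs different examples.

Ours come from the Fermat line arrangements, and the obstruction is the fundamental group. It turns out that $\pi_1(L_n)$ is the fundamental group of a closed aspherical $5$-manifold. Some use of $\pi_1$ is unavoidable, since any two closed simply connected $4$-manifolds become diffeomorphic after blow-ups of both orientations. In particular, we do not decide whether the simply connected exotic manifolds of \cite{KS} can be built by symplectic rational blow-downs.

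\section{Background: plumbings, caps and fillings}\label{s:background}

Let $Q$ be a plumbing of spheres $\Sigma_v$ of square $-b_v$ along a tree. It is simply connected. By Mumford \cite{Mu}, $\pi_1(\partial Q)$ is generated by positively oriented meridians $\mu_v$ of the spheres, with relations
\begin{equation}\label{eq:mumford}
[\mu_v,\mu_w]=1\quad (w\sim v),\qquad \mu_v^{b_v}=\prod_{w\sim v}\mu_w .
\end{equation}
Here $w\sim v$ means that the vertices are adjacent, and the product is suitably ordered. If $Q$ is definite, then $\partial Q$ is a rational homology sphere.

Now let $P$ be dually positive with $k$ arms and contact boundary $(Y,\xi)$. Gay and Mark \cite{GM} give a planar open book for $(Y,\xi)$. By Wendl's theorem \cite{We}, every minimal convex filling $L$ is then deformation equivalent to an allowable Lefschetz fibration over the disk with this page. In particular $L$ is Stein, and $\pi_1(Y)\to\pi_1(L)$ is onto.

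The manifold $(Y,\xi)$ has a concave cap which is also a star-shaped plumbing \cite{SSW,St1}. Its central sphere has square $+1$, and it has $m=-e_0-1$ arms. Of these, $m-k$ are single $(-1)$-spheres. The others have weights at most $-2$ and are dual to the arms of $P$. A single $(-n)$-sphere is dual to a chain of $n-1$ spheres of square $-2$.

By McDuff's theorem \cite{Mc}, the union of a minimal filling and the cap is $\CP\# r\barCP$. Its second homology has a basis $h,e_1,\dots,e_r$, where $h$ is the class of the central sphere and the $e_i$ are classes of symplectic exceptional spheres. We will use two facts.
\begin{enumerate}
\item[(A)] The first sphere in each arm of the cap has class $h-\sum e_i$, and each later sphere has class $e_{i_0}-\sum e_i$, with distinct indices within each expression. Every $e_i$ occurs in some such class. See \cite{St1} and \cite[section 3]{St2}.
\item[(B)] For a generic tame $J$ making the cap spheres holomorphic, each $e_i$ which pairs non-negatively with all the cap spheres is represented by an embedded $J$-holomorphic sphere \cite[Theorem 1.2.7]{MO}.
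\end{enumerate}

\section{Star surgeries from the Fermat arrangements}\label{s:fermat}

Fix $n\geq 3$. The Fermat arrangement consists of the $3n$ lines
$$(x_0^n-x_1^n)(x_1^n-x_2^n)(x_2^n-x_0^n)=0.$$
We describe its blow-up using a product of curves. For $n=3$ this is the classical relation between the dual Hesse arrangement and a product of elliptic curves. Closely related uses of products of Fermat curves appear in \cite{BC}, and we claim no novelty for the description.

Let $F\subset\CP$ be the curve $u_0^n+u_1^n+u_2^n=0$, which has positive genus. Let $G\cong(\Z/n)^2$ be the group of projective transformations which multiply the coordinates by $n^{th}$ roots of unity. It acts diagonally on $S=F\times F$, whose points we write as $(u,v)$. Put $Z=S/G$.

The action is free away from the set $\Lambda$ of $3n^2$ points where $u_i=v_i=0$ for some $i$. At such a point, $u_i$ and $v_i$ give local coordinates in affine charts, and the stabilizer $\Z/n$ acts faithfully by scalars. Let $\widehat S$ be the blow-up of $S$ at $\Lambda$. Then $\widehat Z=\widehat S/G$ is a resolution of $Z$. Its exceptional curves are $3n$ disjoint spheres $C_1,\dots,C_{3n}$ of square $-n$.

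The three sections
$$x_0=v_0u_1u_2,\qquad x_1=u_0v_1u_2,\qquad x_2=u_0u_1v_2$$
of the ample bundle $\mathcal O(2,1)$ have common zero set $\Lambda$, and they generate the maximal ideal at each point of $\Lambda$. They therefore define a morphism $\widehat S\to\CP$ of degree $4n^2-3n^2=|G|$. It is $G$-invariant, so it induces a birational morphism $\widehat Z\to \CP$. The exceptional curve over a point with $u_0=v_0=0$ maps isomorphically to the line $x_1=\zeta x_2$, where $\zeta=v_1u_2/(u_1v_2)$ satisfies $\zeta^n=1$. So the $C_j$ are the proper transforms of the Fermat lines.

Let $C_0\subset\widehat Z$ be the preimage of a general line $\sum a_ix_i=0$, and let $C\subset S$ be the curve with the same equation. Then $C$ is smooth, ample and $G$-invariant, and it contains $\Lambda$. The sphere $C_0$ has square $+1$ and meets each $C_j$ once, so $D=C_0\cup\dots\cup C_{3n}$ is the cap configuration for $P_n$. Its complement is the affine surface
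$$\widehat Z\setminus D=(S\setminus C)/G,$$
and $D$ supports the ample divisor $(n+1)C_0+C_1+\dots+C_{3n}$.

We define $L_n$ to be the complement of a concave neighborhood of $D$. The contact boundary of such a neighborhood depends only on the graph \cite{LM}, so $L_n$ is a Stein filling of the contact boundary of $P_n$. This is the usual passage from a line arrangement to a filling; see also \cite{St1,PS}.

Since $\widehat Z$ is rational, the rational homology manifold $Z$ has $b_1=0$ and $b_2^+=1$. From $\chi(F)=3n-n^2$ we get
$$\chi(Z)=\frac{(3n-n^2)^2-3n^2}{n^2}+3n=\beta_n+3.$$
Hence
$$b_2^-(Z)=\beta_n,\qquad b_2(L_n)=b_2(\widehat Z)-(3n+1)=\beta_n.$$
Let $\gamma\in H^2(Z;\Q)=H^2(S;\Q)^G$ be the class dual to $C$. Note that $\gamma^2>0$.

The action of $G$ lifts to $\mathcal O(C)$, fixing a section $s$ with divisor $C$. Let $E$ be the unit disk bundle for an invariant metric. Along $C$ this is the normal disk bundle, so the stabilizer of each point of $\Lambda$ acts faithfully on the fiber. Thus $G$ acts freely on $\partial E$. Put
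$$N=\partial E/G,\qquad \Gamma_n=\pi_1(N),$$
and let $p:N\to Z$ be the projection. Its fibers are circles.

\begin{prop}\label{prop:N}
The closed $5$-manifold $N$ is aspherical, and $\pi_1(L_n)\cong\Gamma_n$. The group $\Gamma_n$ has nontrivial center. The space $H^2(N;\Q)$ has dimension $\beta_n$, and the cup product of any two of its elements vanishes.
\end{prop}

\begin{proof}
The cover $\partial E$ is a circle bundle over the aspherical manifold $S$. So $N$ is aspherical, and a regular fiber of $p$ is a central element of infinite order. The $G$-invariant part of the Gysin sequence gives $H^2(N;\Q)=H^2(Z;\Q)/\Q\gamma$. All products in $H^4(Z;\Q)$ are multiples of $\gamma^2$, and $p^*\gamma=0$. This proves the statements about cohomology.

The calculation of $\pi_1(S\setminus C)$ is standard; compare \cite{No}. Since $S\setminus C$ is Stein, the fundamental group of the boundary of a tubular neighborhood of $C$ surjects onto $\pi_1(S\setminus C)$. A meridian of $C$ is therefore central, and so it generates the kernel of the surjection $\pi_1(S\setminus C)\to\pi_1(S)$. The map $s/|s|:S\setminus C\to\partial E$ sends this meridian to the class of a fiber, which generates the infinite cyclic kernel of $\pi_1(\partial E)\to\pi_1(S)$. Hence $s/|s|$ is an isomorphism on $\pi_1$. It is equivariant for two free actions of $G$, so the induced map $L_n\to N$ is also an isomorphism on $\pi_1$.
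\end{proof}

We will need some geometry of the universal covers. Give $F$ a $G$-invariant metric of constant curvature, so that $\widetilde F$ is the Euclidean or hyperbolic plane. The lifts of elements of $G$ to $\widetilde F$ form a discrete cocompact group $\Delta$ of orientation preserving isometries. The lifts to $\widetilde S=\widetilde F\times\widetilde F$ form a subgroup $\overline\Gamma\subset\Delta\times\Delta$ with $\widetilde S/\overline\Gamma=Z$. Finally, $\widetilde N\to\widetilde S$ is a principal $\R$-bundle. The group $\Gamma_n$ acts on it by bundle automorphisms, and acts on the base through a surjection $\Gamma_n\to\overline\Gamma$.

\section{An infinite family of star surgeries inequivalent to any sequence of smaller moves}\label{s:main}

By proposition \ref{prop:N}, theorem \ref{thm:main} is a special case of the next statement.

\begin{theorem}\label{thm:group}
A $4$-manifold with fundamental group $\Gamma_n$ cannot be obtained from a simply connected $4$-manifold by moves of rank less than $\beta_n$.
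\end{theorem}

We first use definiteness to control the meridians of a plumbing.

\begin{lemma}\label{l:elliptic}
Let $Q$ be a definite plumbing and let $\phi:\pi_1(\partial Q)\to H$ be a homomorphism.
\begin{enumerate}
\item If $H=\Delta$, then each $\phi(\mu_v)$ has finite order.
\item If $H$ is a free product, then each $\phi(\mu_v)$ is conjugate into a factor.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient $Q$ to be negative definite. Let $H$ act on $\widetilde F$ in the first case, and on its Bass--Serre tree in the second. Let $\tau(g)=\inf_x d(x,gx)$ be the translation length, and put $\tau_v=\tau(\phi(\mu_v))$. In both cases we must show that all $\tau_v$ vanish.

If $\tau(g)>0$, then the centralizer of $g$ acts by translations, either on the Euclidean plane or on the axis of $g$. On this centralizer $\tau$ is the length of the translation, so it is subadditive. The relations \eqref{eq:mumford} now give
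$$b_v\tau_v\leq\sum_{w\sim v}\tau_w$$
whenever $\tau_v>0$. Therefore
$$\Big(\sum_v\tau_v[\Sigma_v]\Big)^2=\sum_v\tau_v\Big(-b_v\tau_v+\sum_{w\sim v}\tau_w\Big)\geq 0,$$
and negative definiteness forces $\tau_v=0$ for all $v$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:key}
Let $Q$ be a definite plumbing, and let $B$ be a $4$-manifold with $\partial B=\partial Q=Y$. If some homomorphism $\rho:\pi_1(B)\to\Gamma_n$ is nontrivial on $\pi_1(Y)$, then $b_2(B)\geq\beta_n$.
\end{prop}

\begin{proof}
Reversing both orientations if necessary, assume that $Q$ is negative definite. Let $M=Q\cup_Y(-B)$. We will construct a map $M\to Z$ of negative degree.

Let $\Sigma=\bigcup\Sigma_v$. The plumbing $Q$ is the mapping cylinder of a map $c:Y\to\Sigma$. The fiber of $c$ over a smooth point is a meridian. The fiber over a double point is a torus, whose fundamental group is generated by two meridians.

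\emph{Step 1. There is a map $g:Y\to N$ which induces $\rho|_{\pi_1(Y)}$ and sends each fiber of $c$ into a fiber of $p$.}

Let $\pi_1(Y)$ act on $\widetilde N$ and $\widetilde S$ through $\rho$. Apply lemma \ref{l:elliptic} to the two projections $\overline\Gamma\to\Delta$. It shows that each meridian has finite order in $\overline\Gamma$. Hence the fundamental group of each fiber of $c$ has finite image in $\overline\Gamma$.

Cover $\Sigma$ by finitely many open sets $U_i$ such that each $c^{-1}(U_i)$ deformation retracts to a fiber. Let $\widetilde U_i$ be the preimage of $c^{-1}(U_i)$ in the universal cover $\widetilde Y$. The stabilizer of a component of $\widetilde U_i$ acts on $\widetilde S$ through a finite group. It has a fixed point, because $\widetilde S$ is complete, simply connected and non-positively curved. So there is a locally constant equivariant map $\Phi_i:\widetilde U_i\to\widetilde S$.

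Pull back a partition of unity subordinate to $\{U_i\}$ to functions $\lambda_i$ on $\widetilde Y$. Define $\Phi(y)\in\widetilde S$ to be the center of mass of the points $\Phi_i(y)$ with weights $\lambda_i(y)$, that is, the unique minimum of
$$x\mapsto\sum_i\lambda_i(y)\,d(x,\Phi_i(y))^2 .$$
The map $\Phi:\widetilde Y\to\widetilde S$ is continuous and equivariant. It is constant on each component of the preimage of a fiber of $c$.

The principal $\R$-bundle $(\Phi^*\widetilde N)/\pi_1(Y)\to Y$ has a section. So $\Phi$ lifts to an equivariant map $\widetilde Y\to\widetilde N$, which descends to the required map $g$.

\emph{Step 2. There is a map $\Psi:M\to Z$ with $(\Psi^*\gamma)^2<0$.}

The mapping cylinder of $p$ is $E/G$. By step 1, $g$ extends to a map of mapping cylinders $(Q,Y)\to(E/G,N)$. Since $N$ is aspherical and $\rho$ is defined on $\pi_1(B)$, the map $g$ also extends to a map $B\to N$. Together these give
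$$\psi:(M,B)\to(E/G,N).$$
Let $\Psi$ be the composite of $\psi$ with the projection to $Z$.

The Thom class of $E$ is $G$-invariant, so it defines $\theta\in H^2(E/G,N;\Q)$. This class is nonzero on every disk fiber of $E/G\to Z$, including those over the singular points. Its image in $H^2(E/G;\Q)=H^2(Z;\Q)$ is $\gamma$.

The meridians generate $\pi_1(Y)$, so $\rho(\mu_v)\neq1$ for some $v$. Then $g$ maps a meridian of $\Sigma_v$ to a fiber of $p$ with nonzero degree. Consequently $\psi^*\theta$ is nonzero on a normal disk to $\Sigma_v$. It is therefore a nonzero element of
$$H^2(M,B;\Q)\cong H^2(Q,Y;\Q)\cong H_2(Q;\Q).$$
Its image in $H^2(M;\Q)$ is $\Psi^*\gamma$. So $\Psi^*\gamma$ is Poincar\'e dual to a nonzero class in $H_2(Q;\Q)$, and it has negative square.

\emph{Step 3. The bound.} The map $\Psi^*$ multiplies the intersection form of $Z$ by $\deg\Psi$. As $\gamma^2>0$, this degree is negative. Hence $\Psi^*$ carries a maximal negative definite subspace injectively to a positive definite subspace, and $b_2^+(M)\geq b_2^-(Z)=\beta_n$. The rational intersection form of $M$ is the orthogonal sum of those of $Q$ and $-B$, so $b_2^+(M)\leq b_2(B)$.
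\end{proof}

We turn this into an invariant. Call a homomorphism $A\to\Gamma_n$ \emph{full} if it is surjective on $H_2(\,\cdot\,;\Q)$. Call a homomorphism $\pi\to\Gamma_n$ \emph{reducible} if it factors as
$$\pi\to A_1*\dots*A_l\to\Gamma_n$$
for some $l\geq1$, where none of the restrictions $A_i\to\Gamma_n$ is full. A group is \emph{inessential} if all its homomorphisms to $\Gamma_n$ are reducible.

\begin{prop}\label{prop:invariant}
If $W$ and $W'$ differ by a move of rank less than $\beta_n$, then $\pi_1(W)$ is inessential if and only if $\pi_1(W')$ is.
\end{prop}

\begin{proof}
Write $W=V\cup_YQ$ and $W'=V\cup_YB$, and again let $M=Q\cup_Y(-B)$. Since $Q$ is simply connected, van Kampen's theorem gives
\begin{equation}\label{eq:vk}
\pi_1(W')/\langle\!\langle\pi_1(Y)\rangle\!\rangle\cong\pi_1(W)*\pi_1(M).
\end{equation}

No homomorphism $\pi_1(M)\to\Gamma_n$ is full. A full one would be induced by a map $M\to N$ which is injective on $H^2(\,\cdot\,;\Q)$. By proposition \ref{prop:N}, the image would be an isotropic subspace of dimension $\beta_n$. This is impossible, since $\min(b_2^+(M),b_2^-(M))\leq b_2(B)<\beta_n$.

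Suppose that $\pi_1(W)$ is inessential. By proposition \ref{prop:key}, any homomorphism $\pi_1(W')\to\Gamma_n$ factors through \eqref{eq:vk}. It is reducible on the first free factor and is not full on the second. So it is reducible.

Conversely, suppose that $\pi_1(W')$ is inessential, and let $\rho:\pi_1(W)\to\Gamma_n$ be given. Extend $\rho$ trivially over $\pi_1(M)$, and use \eqref{eq:vk} to obtain a homomorphism on $\pi_1(W')$. This factors as
$$\pi_1(W')\xrightarrow{\ \phi\ }A=A_1*\dots*A_l\xrightarrow{\ \alpha\ }\Gamma_n$$
with no $\alpha|_{A_i}$ full. Let $K$ be the normal closure of $\phi(\pi_1(Y))$ in $A$. Then $K\subset\ker\alpha$, and \eqref{eq:vk} shows that $\rho$ factors through $A/K$. By lemma \ref{l:elliptic}, $K$ is normally generated by elements of the factors. So $A/K=A_1'*\dots*A_l'$, where $A_i'$ is a quotient of $A_i$.

The group $K/[A,K]$ is a quotient of $H_1(Y;\Z)$, so it is finite. The exact sequence
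$$H_2(A;\Z)\to H_2(A/K;\Z)\to K/[A,K]$$
then shows that $H_2(A;\Q)\to H_2(A/K;\Q)$ is onto. This map is the direct sum of the maps $H_2(A_i;\Q)\to H_2(A_i';\Q)$, so each of these is onto. Hence no $A_i'\to\Gamma_n$ is full, and $\rho$ is reducible.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:group}]
The trivial group is inessential because $\beta_n>0$. By proposition \ref{prop:invariant}, it is enough to show that the identity of $\Gamma_n$ is not reducible. A factorization of the identity embeds $\Gamma_n$ in $A_1*\dots*A_l$. The group $\Gamma_n$ has nontrivial center, so it is not a nontrivial free product. It is not cyclic, since $H_2(\Gamma_n;\Q)\neq0$. By the Kurosh subgroup theorem it is conjugate into some $A_i$. Inner automorphisms act trivially on homology, so $A_i\to\Gamma_n$ is full.
\end{proof}

\begin{remark}
Only fundamental groups were used. Theorems \ref{thm:main} and \ref{thm:closed} therefore remain true if the moves are interspersed with any operations that preserve $\pi_1$, such as cork twists.
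\end{remark}

\begin{remark}
By section \ref{s:background}, $P_n$ and $L_n$ correspond to two positive factorizations of one mapping class of the disk with $3n$ holes. A monodromy substitution of \cite{EMV} changes a Lefschetz fibration by a move of rank zero. So the relation between our two factorizations does not follow, through positive words, from Hurwitz moves, those substitutions, and the substitutions for star surgeries of smaller rank. This holds even when substitutions are allowed in both directions.
\end{remark}

\section{Closed manifolds inaccessible to rational blow-down}

To prove theorem \ref{thm:closed} we need a cap which does not change the fundamental group. The construction uses the methods of Gompf \cite{Go} and is in the spirit of \cite{ABKP}.

\begin{prop}\label{prop:cap}
Let $L$ be a minimal convex filling of the boundary of a dually positive plumbing. After a deformation, $L$ embeds with convex boundary in a closed symplectic $4$-manifold $X'$ so that $\pi_1(L)\to\pi_1(X')$ is an isomorphism.
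\end{prop}

\begin{proof}
Write $L$ as an allowable Lefschetz fibration with fiber $R_0$ and vanishing cycles $c_1,\dots,c_a$. Form a closed surface $R$ by doubling $R_0$ and replacing a small disk in the mirror half by a genus three surface $R_*$ with one boundary component.

Collapsing $R_*$ and folding gives a retraction $R\to R_0$. Its kernel on $\pi_1$ is normally generated by curves $c_{a+1},\dots,c_b$ of two kinds: six standard generators of $R_*$, and the doubles of a system of arcs cutting $R_0$ into a disk. We take the latter disjoint from $R_*$. All of $c_1,\dots,c_b$ are non-separating in $R$. Choose a base point in the mirror half, away from $R_*$ and these curves. We obtain a surjection
$$q:\pi_1(R)\to\pi_1(L),\qquad \ker q=\langle\!\langle c_1,\dots,c_b\rangle\!\rangle .$$

Each $c_i$ lies in a connected genus three subsurface $R_i$ which misses the base point and whose fundamental group is killed by $q$. Indeed, take $R_*$ itself, or a neighborhood of the union of $R_*$, $c_i$ and an arc joining them. A diffeomorphism supported in $R_i$ preserves $q$, because $q$ factors through $\pi_1(R/R_i)$. The mapping class group of $R_i$ relative to its boundary is perfect, since the genus is three \cite{Ko}. So the Dehn twist about $c_i$ is a product of commutators of such diffeomorphisms.

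The product of the positive twists about $c_1,\dots,c_b$ is therefore a product of some number $g$ of commutators of diffeomorphisms preserving $q$. This relation holds relative to a disk around the base point. It defines a Lefschetz fibration $X''$ over a closed surface of genus $g$, with fiber $R$ and a section $\sigma$ of square zero. The vanishing cycles normally generate $\ker q$, and the monodromy preserves $q$. Hence
\begin{equation}\label{eq:section}
\pi_1(X'')/\langle\!\langle\pi_1(\sigma)\rangle\!\rangle\cong\pi_1(L).
\end{equation}
The part of $X''$ over a disk $U$ containing the first $a$ critical values is
$$X''_U=L\cup\big((R\setminus R_0)\times U\big).$$
Here $L$ misses $\sigma$, and its inclusion induces the isomorphism \eqref{eq:section}.

The convex symplectic structure on the fibration $L$ is the sum of an exact form $d\lambda$, positive on the fibers, and a large multiple of an area form from the base. We may take $\lambda$ to be pulled back from $R_0$ near $\partial R_0\times U$. Extend $d\lambda$ by an area form on $R\setminus R_0$ to a closed, fiberwise positive form $\eta$ on $X''_U$. Since $H_1(R_0)$ injects into $H_1(R)$, the group $H_2(X''_U)$ is generated by $H_2(L)$ and the fiber. So $[\eta]$ is the restriction of a positive multiple of the Poincar\'e dual of $\sigma$.

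All the fibers of $X''$ are irreducible. The Thurston--Gompf patching construction \cite[Theorem 10.2.18]{GS}, with $\eta$ as the local form over $U$, therefore extends $\eta$ to a closed, fiberwise positive form on $X''$. Adding a large multiple of an area form from the base makes it symplectic. For this form $\sigma$ is symplectic and $L$ is convex.

Finally, take a smooth curve of bidegree $(2,g+1)$ in $\CPo\times\CPo$, and blow up points on it until its square is zero. It has genus $g$. Its complement is simply connected, because an exceptional sphere provides a disk bounded by its meridian. After rescaling, form the symplectic sum \cite{Go} with $X''$ along this curve and $\sigma$, away from $L$. Call the result $X'$. By van Kampen's theorem, $\pi_1(X')$ is the left side of \eqref{eq:section}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:closed}]
Apply proposition \ref{prop:cap} to $L_n$ to obtain $X_n'$, and let $X_n=(X_n'\setminus L_n)\cup P_n$. This is a closed symplectic manifold, and $X_n'$ is its star surgery. Since $P_n$ is simply connected,
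$$\pi_1(X_n)\cong\pi_1(X_n')/\langle\!\langle\pi_1(L_n)\rangle\!\rangle=1 .$$
On the other hand $\pi_1(X_n')\cong\Gamma_n$, so theorem \ref{thm:group} applies.
\end{proof}

\section{Star surgeries with few arms}

In this section $P$ is dually positive with $k$ arms, and $L$ is a convex filling of $Y=\partial P$. Since blow-ups are allowed, we may assume that $L$ is minimal.

\begin{lemma}\label{l:torsion}
If $\pi_1(L)$ is generated by elements of finite order, then $L$ is obtained from $P$, relative to the boundary, by blow-ups of either orientation, Fintushel--Stern rational blow-downs, and their inverses.
\end{lemma}

\begin{proof}
The Fintushel--Stern ball $B_d$ is obtained from $S^1\times D^3$ by attaching a $2$-handle along a framed knot of winding number $d$. Let $x\in\pi_1(L)$ have order $d\geq2$, and embed $S^1\times D^3$ as a neighborhood of a loop representing $x$. Removing a loop does not change $\pi_1$, so the knot bounds an immersed disk in the complement of this neighborhood. Blow up to remove the double points of the disk. Then correct its framing by further blow-ups, of the appropriate orientation, at points of the disk.

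This embeds $B_d$ in a blow-up of $L$. Replacing $B_d$ by the corresponding linear plumbing changes the fundamental group to $\pi_1(L)/\langle\!\langle x\rangle\!\rangle$. After finitely many such steps we reach a simply connected manifold $L'$.

We finish with Wall's argument \cite{Wa}. Blow up so that $L'$ and $P$ have equal signature. They are then cobordant relative to $Y$. By surgery and handle trading, we may assume that the cobordism has only $2$- and $3$-handles. Both ends are simply connected, so the middle level is obtained from each of them by connected sums with $S^2$-bundles over $S^2$. After one more blow-up, these sums become sums of copies of $\CP$ and $\barCP$.
\end{proof}

\begin{prop}\label{prop:nine}
Suppose that $\pi_1(L)$ is not generated by elements of finite order. Then $e_0=-k-1$, all arms of $P$ are chains of $(-2)$-spheres, $k\geq9$, and $b_2(L)\leq k(k-7)/6$. If $k=9$, then $P=P_3$.
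\end{prop}

\begin{proof}
Attach the cap, and let $f$ be the meridian of its central sphere. Apply \eqref{eq:mumford} along an arm of the cap, starting from the end. This shows that $f$ and all meridians of that arm are positive powers of its last meridian. So $f$ is central in $\pi_1(Y)$, and every meridian has a positive power equal to a positive power of $f$. The meridians generate $\pi_1(L)$, so the hypothesis implies that $f$ has infinite order there. In particular $\pi_1(Y)$ is infinite, and $k\geq3$.

A sphere meeting the cap spheres positively in exactly one or two points would give a relation $\mu=1$ or $\mu\, x\mu'x^{-1}=1$ in $\pi_1(L)$, with $\mu,\mu'$ positive meridians. Either relation forces $f$ to have finite order. So there is no such sphere.

For a noncentral cap sphere, written as in (A), call the class with coefficient $+1$ its \emph{head}, and the set of classes with coefficient $-1$ its \emph{tail}. From (A), (B) and the previous paragraph we get:
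\begin{equation}\label{eq:three}
\text{every $e_i$ which is not a head lies in at least three tails.}
\end{equation}
A head has greater symplectic area than each member of its tail. Two distinct spheres with heads $x,x'$ and tails $T,T'$ have intersection number
$$x\cdot x'+|\{x\}\cap T'|+|\{x'\}\cap T|-|T\cap T'|\geq0 .$$
By the comparison of areas, the first three terms add up to at most $1$. So two tails share at most one class. If they do share one, then either both heads are $h$, or the head of one sphere is in the tail of the other.

\emph{All heads equal $h$.} Suppose not. A sphere with an exceptional head has square at most $-2$, so its tail is non-empty. Among the classes in the tails of all such spheres, choose $e$ of least area. Then $e$ is not a head. Among the spheres with an exceptional head and with $e$ in the tail, choose one whose head $e'$ has least area. By this choice, no other sphere with $e$ in its tail has its head in the tail of the chosen sphere. So every other tail containing $e$ also contains $e'$. By \eqref{eq:three} there are two such tails. They share two classes, which is a contradiction.

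Thus each of the $m$ arms of the cap is a single sphere, and the arms of $P$ are $(-2)$-chains. These $m$ spheres are disjoint, so any two tails share exactly one class. Each tail has at least two members, and each class $e$ lies in some number $\nu(e)\geq3$ of tails. It follows that every tail misses some class, and that every class is missed by some tail. If $e\notin T$, the tails containing $e$ meet $T$ in distinct classes. Therefore
\begin{equation}\label{eq:count}
m-1=\sum_{e'\in T}(\nu(e')-1)\geq2|T|\geq2\nu(e)\geq6 .
\end{equation}
In particular every tail has at least three members. So the cap has no $(-1)$-spheres, which means that $m=k$ and $e_0=-k-1$. Counting pairs of tails gives $3r\leq\binom k2$, and so
$$b_2(L)=r-k\leq k(k-7)/6 .$$

Now assume $k\leq9$. Suppose $\nu(e)\geq4$ for some $e$. Then \eqref{eq:count} gives $k=9$ and $\nu(e)=4$. It also shows that each class of a tail missing $e$ lies in exactly three tails, exactly one of which contains $e$. Fix a tail $T_0$ containing $e$, and group the five tails missing $e$ according to the class in which they meet $T_0$. Every group has two members, which is impossible.

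So $\nu(e)=3$ for all $e$, and $k=2|T|+1$ is $7$ or $9$. If $k=7$, blowing down the exceptional spheres given by (B) produces seven symplectic lines in $\CP$ with the incidences of the Fano plane. Ruberman and Starkston \cite{RS} proved that no such arrangement exists. Hence $k=9$. Every tail then has four members, so the cap has nine $(-3)$-spheres and $P=P_3$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:arms}]
If $\pi_1(L)$ is generated by elements of finite order, apply lemma \ref{l:torsion}. By proposition \ref{prop:nine}, this is always the case when $k\leq8$, or when $k=9$ and $P\neq P_3$. In the remaining case the same proposition shows that replacing $P$ by $L$ is a single move of rank at most $k(k-7)/6$.
\end{proof}

\begin{remark}
The plumbings $P_{a,b}$ of \cite{St2} have $e_0=-k-2$. By proposition \ref{prop:nine} and lemma \ref{l:torsion}, all their star surgeries are sequences of moves of rank zero.
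\end{remark}

\end{document}
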